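\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\symp}{sp}
\DeclareMathOperator{\so}{so}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Affine Jacobi--Trudi identities for arbitrary shapes and parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Warnaar found an affine dual Jacobi--Trudi identity for Hall--Littlewood polynomials of rectangular shape. Fischer, Gangl, Guti\'errez and Kumari proved six analogues that he had conjectured for $\BC_n$, all for rectangles of height $n$ and special parameter values. We remove the restrictions on both the shape and the parameters. Every Hall--Littlewood polynomial of type $\mathrm{GL}_n$ or $\BC_n$, the latter with four free boundary parameters, is expressed as a Kostka--Foulkes weighted sum of explicit affine determinants. For rectangles of height $n$ one determinant suffices, and this settles a seventh conjecture of Warnaar. For general shapes in type $\BC_n$ we show that no bounded number of determinants suffices. We also obtain $q,t$-Rogers--Ramanujan identities involving all dominant weights.
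\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dual Jacobi--Trudi identities and their affine analogues}

For a partition $\la$, let $\la'$ be its conjugate and $m_i(\la)$ the multiplicity of the part $i$. Let $x=(x_1,\dots,x_n)$, let $e_r=e_r(x)$ be the elementary symmetric functions, and put $\dot e_r=e_r(x_1,x_1^{-1},\dots,x_n,x_n^{-1})$. If $\la\subseteq(k^n)$, the Schur and symplectic Schur functions are the $k\times k$ determinants
\begin{equation}\label{JT}
s_\la(x)=\det_{1\le i,j\le k}\bigl(e_{\la'_i-i+j}\bigr),\qquad
\symp_{2n,\la}(x)=\det_{1\le i,j\le k}\bigl(\dot e_{\la'_i-i+j}-\dot e_{\la'_i-i-j}\bigr).
\end{equation}
Let $Q=\{y\in\Z^k\mid y_1+\dots+y_k=0\}$. Warnaar \cite[Theorem 1.1]{W} lifted the rectangular case of the first formula to Hall--Littlewood polynomials:
\begin{equation}\label{War}
P_{(k^r)}(x;t)=\sum_{y\in Q}\det_{1\le i,j\le k}\Bigl(t^{k\binom{y_i}{2}+iy_i}e_{r-i+j-ky_i}\Bigr).
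\end{equation}
He conjectured similar formulas for $P^{\BC_n}_{(k^n)}(x;t,s_1,s_2)$ at six special values of $(s_1,s_2)$ \cite[Conjectures 1.2--1.4]{W}. In \cite[Section 6]{W} he added a seventh conjecture and asked which parameters admit such a formula.

The first six conjectures were proved by Fischer, Gangl, Guti\'errez and Kumari \cite{FGGK}. Their starting point is an $n\times n$ determinant in the individual variables $x_i$, valid for all $s_1,s_2$, which they expand combinatorially in the six cases. For general $\la$, Lassalle and Schlosser \cite{LS} had earlier expanded $P_\la(x;t)$ in products of the $e_r$, but not by means of determinants. In this paper we give affine determinantal formulas for all shapes and all parameters.

\subsection{Main results}

We write $(a;t)_\infty=\prod_{i\ge0}(1-at^i)$, $(a;t)_m=(a;t)_\infty/(at^m;t)_\infty$ for $m\in\Z$, and $\theta(a;t)=(a;t)_\infty(t/a;t)_\infty$. Several arguments, or a sign $\pm$ in an exponent, indicate a product.

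The Kostka--Foulkes polynomials are defined by $s_\mu=\sum_\la K_{\mu\la}(t)P_\la(x;t)$. For $\mu_1\le k$, let
\[
D_\mu(x;t)=\sum_{y\in Q}\det_{1\le i,j\le k}\Bigl(t^{\frac12ky_i^2-jy_i}\,e_{\mu'_i-i+j-ky_i}\Bigr).
\]

\begin{Theorem}\label{ThmA}
Let $k$ be a positive integer and $\la$ any partition with $\la_1\le k$. Then
\begin{equation}\label{EqA}
\Biggl(\prod_{i=1}^{k-1}(t;t)_{m_i(\la)}\Biggr)P_\la(x;t)=\sum_{\mu:\ \mu_1\le k}K_{\mu\la}(t)\,D_\mu(x;t).
\end{equation}
\end{Theorem}

For $\la=(k^r)$ this is \eqref{War}. For $t=0$ it is the first formula in \eqref{JT}, now for every $\la$. The sum has a single term exactly when $\la$ is a near-rectangle $(k^r,a)$.

Next let $s=(s_1,s_2,s_3,s_4)$, and let $P^{\BC_n}_\la(x;t,s)$ be the Koornwinder polynomial at $q=0$; see Section~\ref{SecBC}. The polynomials considered in \cite{FGGK,W} are those with $s_3=s_4=0$, and in that case we list only $s_1,s_2$. For $y\in\Z$ put
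\[
\phi_y(z)=(-s_1z,-s_2z,-s_3z,-s_4z;t)_y,
\]
and deform the $\dot e_r$ by
\begin{equation}\label{edef}
\sum_{r\in\Z}\dot e^{(y)}_r z^r=\frac{\prod_{i=1}^n(1+zx_i)(1+z/x_i)}{\phi_y(z)\,\phi_{1-y}(1/z)},
\end{equation}
where the right-hand side is expanded in powers of the $s_a$. Each $\dot e_r^{(y)}$ is a linear combination of $\dot e_0,\dots,\dot e_n$ with coefficients in $\Z[t^{\pm1},s]$, and $\dot e_r^{(y)}=\dot e_r$ when $s=0$. With $\kappa=2k+2$ and $\mu\subseteq(k^n)$, let
\[
D^{\BC}_\mu(x;t,s)=\sum_{y\in\Z^k}\det_{1\le i,j\le k}\Bigl(t^{\frac12\kappa y_i^2-jy_i}\bigl(\dot e^{(y_i)}_{\mu'_i-i+j-\kappa y_i}-\dot e^{(y_i)}_{2n-\mu'_i+i+j-\kappa y_i}\bigr)\Bigr).
\]
By multilinearity, this is a single $k\times k$ determinant with entries linear in the $\dot e_r$. Define $K^{\BC}_{\mu\la}$ by $\symp_{2n,\mu}=\sum_\la K^{\BC}_{\mu\la}P^{\BC_n}_\la(x;t,s)$. For $s_3=s_4=0$ these coefficients are given explicitly by \eqref{CTK}. Finally, with $m_i=m_i(\la)$, $m_0=n-\la'_1$ and $S=s_1s_2s_3s_4$, let
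\begin{equation}\label{bdef}
b_\la=\frac{(St^{2m_0};t)_{m_1}}{(St^{m_0-1};t)_{m_0}}\prod_{1\le a<b\le4}(s_as_b;t)_{m_0}\prod_{i=0}^{k-1}(t;t)_{m_i}.
\end{equation}

\begin{Theorem}\label{ThmBC}
Let $k\ge2$, or let $k=1$ and $s_4=0$. For every $\la\subseteq(k^n)$,
\begin{equation}\label{EqBC}
b_\la\,P^{\BC_n}_\la(x;t,s)=\sum_{\mu\subseteq(k^n)}K^{\BC}_{\mu\la}\,D^{\BC}_\mu(x;t,s).
\end{equation}
In particular,
\begin{equation}\label{EqRect}
P^{\BC_n}_{(k^n)}(x;t,s)=\sum_{y\in\Z^k}\det_{1\le i,j\le k}\Bigl(t^{\frac12\kappa y_i^2-jy_i}\bigl(\dot e^{(y_i)}_{n-i+j-\kappa y_i}-\dot e^{(y_i)}_{n+i+j-\kappa y_i}\bigr)\Bigr).
\end{equation}
\end{Theorem}

Since $k$ need only satisfy $k\geq\la_1$, every polynomial $P_\la^{\BC_n}(x;t,s)$ is covered. When the nonzero $s_a$ are distinct elements of $\{\pm1,\pm t^{1/2}\}$, formula \eqref{EqRect} can be rewritten with undeformed $\dot e_r$. This gives the six identities of \cite{FGGK}, as well as new ones of types $\mathrm B_k^{(1)}$ and $\mathrm D_k^{(1)}$; see Proposition~\ref{PropSpecial}. It also gives Warnaar's seventh conjecture. Let $\ddot e_r=\dot e_r+\dot e_{r-1}$ and $P_\la^{\mathrm B_n}(x;t,s_1)=P_\la^{\BC_n}(x;t,s_1,-1)$.

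\begin{Corollary}\label{CorSeven}
For $k$ a positive integer,
\[
P^{\mathrm B_n}_{(k^n)}(x;t,t)=\frac12\sum_{y\in\Z^k}\det_{1\le i,j\le k}\Bigl((-1)^{y_i}t^{ky_i^2-(j-1)y_i}\bigl(\ddot e_{n-i+j-2ky_i}+\ddot e_{n+i+j-2ky_i-1}\bigr)\Bigr).
\]
\end{Corollary}

One would like the sum in \eqref{EqBC} to be replaced by a single determinant for every $\la$. This is impossible, however the entries are chosen. By a \emph{linear determinant} we mean a $k\times k$ determinant whose entries are linear combinations of $\dot e_0,\dots,\dot e_n$ over the algebraic closure of $\mathbb Q(t,s_1,s_2)$.

\begin{Theorem}\label{ThmSharp}
Let $s_3=s_4=0$.
\begin{enumerate}
\item[(i)] For $0\le a\le k$, the polynomial $P^{\BC_n}_{(k^{n-1},a)}$ is a linear determinant, given by \eqref{near}.
\item[(ii)] Let $k\ge2$, $d\ge0$, $n\ge k(d+1)-1$ and $\la=(k^{n-d},(k-1)^d)$. If $P^{\BC_n}_\la$ is a sum of $N$ linear determinants, then $N\ge(d+2)/4$.
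\end{enumerate}
\end{Theorem}

Our last result adds $m$ free variables to the $\mathrm C_k^{(1)}$ $q,t$-Rogers--Ramanujan identities of \cite[Theorem 1.5]{W}, which form the case $m=0$. For $u=(u_1,\dots,u_m)$, let $\chi^{0}_\mu(u)=\symp_{2m,\mu}(u)$ and $\chi^{1}_\mu(u)=(-1)^{|\mu|}\so_{2m+1,\mu}(-u)$.

\begin{Theorem}\label{ThmRR}
Let $k\ge1$, $m\ge0$, $\sigma\in\{0,1\}$ and $p=tq^{2k+2}$. Then
\begin{multline*}
\sum_{\substack{\la\ \mathrm{even}\\ \la_1\le2k}}P_\la\bigl(u_1,\dots,u_m,q^{(\sigma+1)/2},q^{(\sigma+3)/2},\dots;t\bigr)
=\frac{(p;p)_\infty^k}{(q;q)_\infty^k}\,(u_1\cdots u_m)^k\\
\times\sum_{\mu\subseteq(k^m)}\chi^\sigma_\mu(u)\prod_{i=1}^kq^{\nu_i(\nu_i-\sigma)/2}\theta\bigl(q^{2\gamma_i};p\bigr)\prod_{1\le i<j\le k}\theta\bigl(q^{\gamma_j-\gamma_i},q^{\gamma_i+\gamma_j};p\bigr),
\end{multline*}
where $\nu_i=m-\mu'_i$ and $\gamma_i=\nu_i+i-\sigma/2$.
\end{Theorem}

As $m$ varies, $(\nu_k,\dots,\nu_1)$ runs through all dominant weights of $\mathrm C_k$. Taking the coefficient of $\chi_\mu^\sigma(u)$ isolates the product attached to any one of them.

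\subsection{Outline}

Section~\ref{SecSF} collects known facts. Theorems~\ref{ThmA} and~\ref{ThmBC} are proved in Sections~\ref{SecA} and~\ref{SecProofBC}. In both proofs we extract a Hall--Littlewood polynomial from a dual Cauchy identity, using the orthogonality of $q$-Whittaker polynomials in $k$ variables. This way of obtaining integral representations goes back to Mimachi \cite{Mi}. The resulting Kostka--Foulkes expansions of the $q$-Whittaker polynomials were used by Gerber, Ion, Lecouvey and Lenart \cite{GILL} to study one-dimensional sums. The new step is to evaluate the integrals as affine determinants, which for generic $s$ must be done without a Macdonald identity. Section~\ref{SecSpecial} treats special cases and Theorem~\ref{ThmSharp}, Section~\ref{SecRR} proves Theorem~\ref{ThmRR}, and Section~\ref{SecOpen} lists open problems.

\section{Symmetric functions}\label{SecSF}

The identities in Theorems~\ref{ThmA} and~\ref{ThmBC} are rational in the parameters. In proving them we may therefore assume that $0<t<1$ and $-1<s_a<1$. We write $\CT$ for the constant term on the unit torus, and $z=(z_1,\dots,z_k)$.

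\subsection{Hall--Littlewood polynomials for $\mathrm{GL}_n$}

Let $W_\nu(z)$ be the Macdonald polynomial with its parameters $(q,t)$ set to $(t,0)$. By \cite[Chapter VI, (5.4)]{Mac},
\begin{equation}\label{CauchyA}
\prod_{i=1}^n\prod_{j=1}^k(1+x_iz_j)=\sum_{\la:\ \la_1\le k}P_\la(x;t)W_{\la'}(z)=\sum_{\mu:\ \mu_1\le k}s_\mu(x)s_{\mu'}(z).
\end{equation}
Let $\Delta_{\mathrm A}=\prod_{i\ne j}(z_i/z_j;t)_\infty$ and $\av f_{\mathrm A}=\CT[f\Delta_{\mathrm A}]/\CT[\Delta_{\mathrm A}]$. The orthogonality and norm formulas of \cite[Chapter VI, Section 9]{Mac} specialise to
\begin{equation}\label{OrthA}
\av{W_{\la'}(z)W_{\mu'}(z^{-1})}_{\mathrm A}=\delta_{\la\mu}\prod_{i=1}^{k-1}(t;t)_{m_i(\la)}.
\end{equation}

\subsection{The $\BC_n$ Hall--Littlewood polynomials}\label{SecBC}

The Koornwinder polynomials $\mathcal P_\la(x;q,t;s)$ \cite{Ko} are the $\BC_n$-symmetric Laurent polynomials that are monic and triangular for the dominance order, and orthogonal for the weight
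\[
\Delta(x;q,t;s)=\prod_{i=1}^n\frac{(x_i^{\pm2};q)_\infty}{\prod_{a=1}^4(s_ax_i^{\pm1};q)_\infty}\prod_{1\le i<j\le n}\frac{(x_i^{\pm1}x_j^{\pm1};q)_\infty}{(tx_i^{\pm1}x_j^{\pm1};q)_\infty}.
\]
They depend continuously on $q,t\in[0,1)$. We set
\[
P^{\BC_n}_\la(x;t,s)=\mathcal P_\la(x;0,t;s),\qquad W^{\BC}_\nu(z)=\mathcal P_\nu(z;t,0;-s).
\]
Put $X_i=x_i+x_i^{-1}$ and $w_j=z_j+z_j^{-1}$. For a single variable $z$, put $w=z+z^{-1}$ and
\[
E(w)=\prod_{i=1}^n(X_i+w)=\sum_r\dot e_rz^{r-n}.
\]
For $\la\subseteq(k^n)$, let $\hat\la=(n-\la'_k,\dots,n-\la'_1)$. Mimachi's identity \cite[Theorem 2.1]{Mi}, at $q=0$ and with $z$ replaced by $-z$, reads
\begin{equation}\label{CauchyBC}
\prod_{j=1}^kE(w_j)=\sum_{\la\subseteq(k^n)}P^{\BC_n}_\la(x;t,s)\,W^{\BC}_{\hat\la}(z).
\end{equation}
Let $\Delta=\Delta(z;t,0;-s)$ and $\av f=\CT[f\Delta]/\CT[\Delta]$. The norm formula for Koornwinder polynomials \cite{vD,Sa}, in the limit studied in \cite{vDE}, gives
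\begin{equation}\label{OrthBC}
\av{W^{\BC}_{\hat\la}W^{\BC}_{\hat\mu}}=\delta_{\la\mu}\,b_\la
\end{equation}
for $k\ge2$, and also for $k=1$ if $S=0$. Here $m_0(\la)=\hat\la_k$ and $m_i(\la)=\hat\la_{k-i}-\hat\la_{k-i+1}$ for $0<i<k$.

Now suppose that $s_3=s_4=0$. Then $P^{\BC_n}_\la$ has coefficients in $\Z[t,s_1,s_2]$, and \cite{RW,Ve}
\begin{equation}\label{HLsum}
P^{\BC_n}_\la=\frac{(1-t)^n}{(s_1s_2;t)_{m_0}\prod_{i\ge0}(t;t)_{m_i}}\sum_{\tau\in S_n\ltimes\{\pm1\}^n}\tau\bigl(x^\la c_t(x)\bigr),
\end{equation}
where
\[
c_t(x)=\prod_{i=1}^n\frac{(1-s_1/x_i)(1-s_2/x_i)}{1-x_i^{-2}}\prod_{i<j}\frac{(1-tx_j/x_i)(1-t/x_ix_j)}{(1-x_j/x_i)(1-1/x_ix_j)}.
\]
The orthogonality weight is $1/(c_t(x)c_t(x^{-1}))$. So the scalar product of $P_\nu^{\BC_n}$ and $P_\la^{\BC_n}$ is a nonzero multiple of the coefficient $[x^\la]\,(P^{\BC_n}_\nu/c_t)$. This coefficient therefore vanishes for $\nu\neq\la$, and by triangularity it is $1$ for $\nu=\la$. We obtain the familiar rule
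\begin{equation}\label{CTK}
f=\sum_\la\bigl([x^\la]\,(f/c_t)\bigr)P^{\BC_n}_\la
\end{equation}
for $\BC_n$-symmetric $f$. With $f=\symp_{2n,\mu}$, it expresses $K^{\BC}_{\mu\la}$ as a Lusztig $t$-analogue of weight multiplicity with unequal parameters.

\subsection{A Laplace expansion}

For $f_1,\dots,f_k\in\mathbb C[w]$, let
\[
[f_1,\dots,f_k]=\frac{\det_{1\le i,j\le k}(f_i(w_j))}{\prod_{i<j}(w_j-w_i)}.
\]
Let $\pi=(\pi_l)_{l\ge0}$ be any sequence of monic polynomials with $\deg\pi_l=l$. For $\mu\subseteq(k^n)$ put
\[
\chi^\pi_\mu(x)=\frac{\det_{1\le i,j\le n}\bigl((-1)^{\mu_i+n-i}\pi_{\mu_i+n-i}(-X_j)\bigr)}{\prod_{i<j}(X_i-X_j)},\qquad l_i(\mu)=n-\mu'_i+i-1.
\]
Then
\begin{equation}\label{Laplace}
\prod_{j=1}^kE(w_j)=\sum_{\mu\subseteq(k^n)}\chi^\pi_\mu(x)\,[\pi_{l_1(\mu)},\dots,\pi_{l_k(\mu)}].
\end{equation}
This is the Laplace expansion of the Vandermonde determinant of $-X_1,\dots,-X_n,w_1,\dots,w_k$, written in the basis $\pi$. The signs do not depend on $\pi$, and they are all positive because $\pi_l=w^l$ gives the classical dual Cauchy identity. For the Chebyshev polynomials $U_l=(z^{l+1}-z^{-l-1})/(z-z^{-1})$ we have $\chi^U_\mu=\symp_{2n,\mu}$.

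\section{Proof and special cases of Theorem~\ref{ThmA}}\label{SecA}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
By stability we may assume that $n\ge|\la|$. Let $\Pi$ be the product in \eqref{CauchyA}. Comparing coefficients of $P_\la(x;t)$ there gives $W_{\la'}=\sum_{\mu_1\le k}K_{\mu\la}(t)s_{\mu'}$. By \eqref{OrthA}, the left-hand side of \eqref{EqA} equals $\av{\Pi\,W_{\la'}(z^{-1})}_{\mathrm A}$. It thus suffices to show that
\begin{equation}\label{keyA}
\av{\Pi\,s_{\mu'}(z^{-1})}_{\mathrm A}=D_\mu(x;t).
\end{equation}

The $\mathrm A_{k-1}^{(1)}$ Macdonald identity \cite{Mac72} states that
\[
\Theta:=(t;t)_\infty^{k-1}\prod_{i=1}^kz_i^{k-i}\prod_{i<j}\theta(z_j/z_i;t)=\sum_{y\in Q}\det_{1\le i,j\le k}\Bigl(t^{\frac12ky_i^2-jy_i}z_i^{ky_i+k-j}\Bigr).
\]
Since $\Delta_{\mathrm A}=\prod_{i<j}(1-z_i/z_j)\theta(z_j/z_i;t)$, the bialternant formula yields
\[
(t;t)_\infty^{k-1}\,s_{\mu'}(z^{-1})\,\Delta_{\mathrm A}=\Theta\,\det_{1\le i,j\le k}\bigl(z_j^{-\mu'_i+i-k}\bigr).
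\]
The function $\Pi\Theta$ is antisymmetric, so all $k!$ terms of the last determinant contribute equally to the constant term. Hence
\[
(t;t)_\infty^{k-1}\CT\bigl[\Pi\,s_{\mu'}(z^{-1})\Delta_{\mathrm A}\bigr]=k!\,\CT\Bigl[\Pi\,\Theta\prod_{i=1}^kz_i^{-\mu'_i+i-k}\Bigr]=k!\,D_\mu(x;t).
\]
Taking $x=0$ and $\mu=0$ gives $(t;t)_\infty^{k-1}\CT[\Delta_{\mathrm A}]=k!$, and \eqref{keyA} follows.
\end{proof}

In the expansion of $D_\mu$, the term indexed by $y\in Q$ and $\tau\in S_k$ has $t$-degree
\[
\sum_{i=1}^k\Bigl(\tfrac12ky_i^2-\bigl(\tau_i-\tfrac{k+1}2\bigr)y_i\Bigr)\ge\frac12\sum_{i=1}^k|y_i|.
\]
Thus $D_\mu(x;0)=s_\mu(x)$, and the $D_\mu$ are linearly independent symmetric functions. Recall that $K_{\mu\la}(t)\ne0$ if and only if $|\mu|=|\la|$ and $\mu$ dominates $\la$. Among the partitions of a given size with largest part at most $k$, the near-rectangle dominates all others. This proves the following.

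\begin{Corollary}
The symmetric function $P_\la$ is proportional to a single $D_\mu$ if and only if $\la=(k^r,a)$ with $0\le a<k$. We have $P_{(k^r)}=D_{(k^r)}$, and $(1-t)P_{(k^r,a)}=D_{(k^r,a)}$ for $0<a<k$.
\end{Corollary}

To identify $D_{(k^r)}$ with the right-hand side of \eqref{War}, note that $Q$ is $S_k$-invariant, so we may replace $y_i$ by $y_j$ inside the determinant. Then reflect the matrix in its antidiagonal, reverse $y$, and use $y_1+\dots+y_k=0$.

\section{Proof of Theorem~\ref{ThmBC}}\label{SecProofBC}

Let $\phi(z)=\phi_1(z)=\prod_a(1+s_az)$. The hypothesis on $k$ ensures that $\deg\phi\le k+2$. For $l\in\Z$, define the Bernstein--Szeg\H{o} polynomials
\[
B_l(w)=\frac{z^{l+1}\phi(1/z)-z^{-l-1}\phi(z)}{z-z^{-1}}=\sum_{r=0}^{\deg\phi}e_r(s)U_{l-r},
\]
and let $I\subset\mathbb C[w]$ be the linear span of
\[
B_{k+a}+t^aB_{k-a},\qquad a=0,1,2,\dots.
\]
We have $U_{-1}=0$ and $\deg U_l=|l+1|-1$ otherwise. Also $|k+1-r|<k+1$ for $1\le r\le k+2$. Hence $B_{k+a}+t^aB_{k-a}$ has degree exactly $k+a$, and
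\begin{equation}\label{dimk}
\text{$U_0,\dots,U_{k-1}$ is a basis of $\mathbb C[w]/I$.}
\end{equation}

We first construct the linear functionals that vanish on $I$. Let $g_y(z)=1/(\phi_y(z)\phi_{1-y}(1/z))$, expanded in powers of the $s_a$. For $1\le j\le k$ and $f\in\mathbb C[w]$, put
\[
L_j(f)=\sum_{y\in\Z}t^{\frac12\kappa y^2-jy}\,\CT\bigl[z^{\kappa y-j}g_y(z)\,(z-z^{-1})f\bigr].
\]
If $y\ge1$, then $g_y$ is a power series in $z$ times a polynomial in $1/z$ of degree at most $(k+2)(y-1)$. If $y\le0$, it is a power series in $1/z$ times a polynomial in $z$ of degree at most $-(k+2)y$. Therefore
\begin{equation}\label{support}
\text{the exponents of $z$ in $z^{\kappa y-j}g_y(z)$ are}\quad
\begin{cases}\ge ky+2&\text{if }y\ge1,\\ \le ky-1&\text{if }y\le-1.\end{cases}
\end{equation}
In particular, all sums over $y$ in this section are finite.

\begin{Lemma}\label{LemL}
For all $s\in\mathbb C^4$ with $\deg\phi\le k+2$ and all $t\ne0$, the functionals $L_1,\dots,L_k$ vanish on $I$, and $\det_{1\le i,j\le k}(L_j(U_{i-1}))=1$.
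\end{Lemma}

\begin{proof}
Let $\tilde g_y(z)=1/(\phi_y(z)\phi_{-y}(t/z))$. Since $\phi_y(z)=\phi(z)\phi_{y-1}(tz)$,
\[
\phi(1/z)g_y(z)=\tilde g_y(z),\qquad\phi(z)g_y(z)=\tilde g_{y-1}(tz).
\]
Put $A(l)=\sum_yt^{\frac12\kappa y^2-jy}\CT[z^{\kappa y-j+l+1}\tilde g_y(z)]$. Then
\[
L_j(B_l)=A(l)-\sum_yt^{\frac12\kappa y^2-jy}\CT\bigl[z^{\kappa y-j-l-1}\tilde g_{y-1}(tz)\bigr].
\]
In the last sum, replace $y$ by $y+1$ and $z$ by $z/t$. The exponent of $t$ becomes $\frac12\kappa y^2-jy+l-k$, and that of $z$ becomes $\kappa y-j+(2k-l)+1$. Thus
\[
L_j(B_l)=A(l)-t^{l-k}A(2k-l),
\]
which implies $L_j(B_{k+a})=-t^aL_j(B_{k-a})$.

For $1\le i\le k$, \eqref{support} shows that only $y=0$ contributes to $L_j(U_{i-1})$. Its contribution is $\CT[z^{-j}(z^i-z^{-i})/\phi(1/z)]$, which is $0$ for $i<j$ and $1$ for $i=j$.
\end{proof}

The next result takes the place of the Macdonald identity. Its proof rests on the quasi-periodicity of theta functions, as do the determinant evaluations of Rosengren and Schlosser \cite{RS}.

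\begin{Proposition}\label{PropDet}
For all $f_1,\dots,f_k\in\mathbb C[w]$,
\[
\bigl\langle[f_1,\dots,f_k]\bigr\rangle=\det_{1\le i,j\le k}\bigl(L_j(f_i)\bigr).
\]
\end{Proposition}

\begin{proof}
Both sides are alternating multilinear forms in $f_1,\dots,f_k$, and both equal $1$ at $f_i=U_{i-1}$. The right-hand side vanishes when $f_1\in I$. By \eqref{dimk}, it suffices to show the same for the left-hand side.

Let
\[
\Psi=\frac{\Delta}{\prod_i(z_i-z_i^{-1})\prod_{i<j}(w_j-w_i)}.
\]
This function changes sign under each transposition and each inversion $z_i\mapsto1/z_i$. Hence
\[
\CT\bigl[[f_1,\dots,f_k]\,\Delta\bigr]=k!\,\CT\Bigl[\Psi\prod_{i=1}^k(z_i-z_i^{-1})f_i(w_i)\Bigr].
\]
Fix $z_2,\dots,z_k$ on the unit circle and write $z=z_1$. Up to a factor independent of $z$,
\[
\Xi(z):=z^{k+1}\phi(1/z)\Psi=\frac{z\,\theta(z^2;t)\prod_{j=2}^k\theta(zz_j,z/z_j;t)}{\phi_\infty(z)\,\phi_\infty(t/z)}.
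\]
This is holomorphic on a neighbourhood of the annulus $t\le|z|\le1$. From $\theta(t/u;t)=\theta(u;t)$ and $\theta(u/t;t)=-(u/t)\theta(u;t)$ we obtain $\Xi(t/z)=-\Xi(z)$. Comparing Laurent coefficients in $z$ gives
\[
\CT[z^a\Xi]+t^a\CT[z^{-a}\Xi]=0.
\]
Finally, as $\Psi$ is odd under $z\mapsto1/z$,
\[
\CT\bigl[(z-z^{-1})B_{k\pm a}\Psi\bigr]=2\CT\bigl[z^{\pm a}\Xi\bigr].
\]
So the constant term in $z_1$ vanishes for $f_1=B_{k+a}+t^aB_{k-a}$.
\end{proof}

We can now prove Theorem~\ref{ThmBC}, with an arbitrary basis in place of the symplectic Schur functions.

\begin{Theorem}\label{ThmPi}
Let $\pi$ be as in \eqref{Laplace}, and write $\chi^\pi_\mu=\sum_\la K^\pi_{\mu\la}P^{\BC_n}_\la$. Under the hypotheses of Theorem~\ref{ThmBC},
\[
b_\la P^{\BC_n}_\la(x;t,s)=\sum_{\mu\subseteq(k^n)}K^\pi_{\mu\la}\det_{1\le i,j\le k}\bigl(L_j(\pi_{l_i(\mu)}E)\bigr).
\]
\end{Theorem}

\begin{proof}
Comparing coefficients of $P_\la^{\BC_n}$ in \eqref{CauchyBC} and \eqref{Laplace} gives
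\[
W^{\BC}_{\hat\la}=\sum_{\mu\subseteq(k^n)}K^\pi_{\mu\la}\,[\pi_{l_1(\mu)},\dots,\pi_{l_k(\mu)}].
\]
By \eqref{CauchyBC} and \eqref{OrthBC}, we have $b_\la P^{\BC_n}_\la=\av{W^{\BC}_{\hat\la}\prod_jE(w_j)}$. Since
\[
[f_1,\dots,f_k]\prod_jE(w_j)=[f_1E,\dots,f_kE],
\]
Proposition~\ref{PropDet} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmBC}]
Take $\pi=U$. By \eqref{edef},
\[
L_j(U_lE)=\sum_yt^{\frac12\kappa y^2-jy}\bigl(\dot e^{(y)}_{n-l-1+j-\kappa y}-\dot e^{(y)}_{n+l+1+j-\kappa y}\bigr).
\]
With $l=l_i(\mu)$ the determinant in Theorem~\ref{ThmPi} is therefore $D^{\BC}_\mu$, which proves \eqref{EqBC}. For $\la=(k^n)$ we have $b_\la=1$, and by unitriangularity only $\mu=(k^n)$ contributes.
\end{proof}

\section{Special cases of Theorem~\ref{ThmBC} and proof of Theorem~\ref{ThmSharp}}\label{SecSpecial}

\subsection{Rectangles at special parameter values}

The right-hand side of \eqref{EqRect} is a polynomial in $s$, so $s$ may be specialised freely. By \eqref{dimk} and Lemma~\ref{LemL}, the $L_j$ form a basis of the functionals vanishing on $I$. Hence, if $M_1,\dots,M_k$ vanish on $I$ and $\deg f_i=i-1$, then
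\begin{equation}\label{anybasis}
\det_{1\le i,j\le k}\bigl(M_j(f_i)\bigr)\,P^{\BC_n}_{(k^n)}(x;t,s)=\det_{1\le i,j\le k}\bigl(M_j(f_iE)\bigr).
\end{equation}
At special parameter values there are simpler functionals than the $L_j$.

\begin{Lemma}\label{LemM}
Let $\epsilon,\epsilon'\in\{\pm1\}$ and $\beta\in\frac12\Z$. Suppose that a Laurent polynomial $\psi$ in $z^{1/2}$ and a polynomial $\varrho$ of degree $d$ satisfy
\[
\psi B_l=z^{l+\beta}\varrho(1/z)-\epsilon z^{-l-\beta}\varrho(z)\quad(l\in\Z),\qquad
\varrho(1/tz)=\epsilon'(t^{1/2}z)^{-d}\varrho(z),
\]
and that $h:=2k+2\beta-d>0$. For $\alpha\in\frac12\Z$, let
\[
G_\alpha(g)=\sum_{y\in\Z}(\epsilon\epsilon')^yt^{\frac12hy^2-\alpha y}\,[z^{\alpha-hy}]\,g.
\]
Then $f\mapsto G_\alpha(\psi f)$ vanishes on $I$.
\end{Lemma}

\begin{proof}
Shifting $y$ shows that $G_\alpha(z^hg(z))=\epsilon\epsilon't^{h/2}G_\alpha(g(tz))$. For $a\in\Z$, take $g=z^{k+a+\beta-h}\varrho(1/z)$. Then $g(tz)=\epsilon't^{a-h/2}z^{a-k-\beta}\varrho(z)$, so that
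\[
G_\alpha\bigl(z^{k+a+\beta}\varrho(1/z)\bigr)=\epsilon t^aG_\alpha\bigl(z^{-(k-a)-\beta}\varrho(z)\bigr).
\]
This relation, used for $a$ and for $-a$, cancels the four terms of $G_\alpha(\psi(B_{k+a}+t^aB_{k-a}))$ in pairs.
\end{proof}

\begin{Proposition}\label{PropSpecial}
Let $\omega_0,\omega_1\in\{1,1+z,1-z,1-z^2\}$ have degrees $d_0,d_1$ and leading coefficients $\epsilon_0,\epsilon_1$. Assume that $k\ge2$ if $d_0=d_1=2$. Choose $s$ so that $\phi(z)=\omega_0(z)\omega_1(t^{1/2}z)$, and put $h=2k+2-d_0-d_1$. Then
\begin{multline*}
P^{\BC_n}_{(k^n)}(x;t,s)=2^{-\lfloor d_0/2\rfloor-\lfloor d_1/2\rfloor}\\
\times\sum_{y\in\Z^k}\det_{1\le i,j\le k}\Bigl((\epsilon_0\epsilon_1)^{y_i}t^{\frac12hy_i^2-(j-\frac12d_0)y_i}\bigl(\dot e_{n-i+j-hy_i}-\epsilon_0\dot e_{n+i+j-d_0-hy_i}\bigr)\Bigr).
\end{multline*}
\end{Proposition}

\begin{proof}
Since $\omega_i(1/z)=\epsilon_iz^{-d_i}\omega_i(z)$, Lemma~\ref{LemM} applies with
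\[
\psi=\frac{\epsilon_0z^{d_0/2}(z-z^{-1})}{\omega_0(z)},\quad\varrho=\omega_1(t^{1/2}z),\quad\beta=1-\tfrac12d_0,\quad\epsilon=\epsilon_0,\quad\epsilon'=\epsilon_1.
\]
Let $\alpha_i=i-d_0/2$. In \eqref{anybasis}, take $M_j(f)=G_{\alpha_j}(\psi f)$ and $f_i=(z^{\alpha_i}-\epsilon_0z^{-\alpha_i})/\psi$. The right-hand side becomes the stated sum over $y$.

It remains to find $\det(M_j(f_i))$. We have $|\alpha_i-\alpha_j|<h$ and $0\le\alpha_i+\alpha_j\le h$. The sum $\alpha_i+\alpha_j$ is $0$ only if $d_0=2$ and $i=j=1$, and it is $h$ only if $d_1=2$ and $i=j=k$. So $(M_j(f_i))$ is the identity matrix, except that each of these two cases turns a diagonal entry into $2$.
\end{proof}

The six identities proved in \cite{FGGK} are the cases
\[
(\omega_0,\omega_1)=(1-z,1),\ (1-z,1-z),\ (1-z^2,1),\ (1,1),\ (1,1-z^2),\ (1,1-z).
\]
The fifth is stated in \cite{FGGK,W} as a sum over $y$ with even coordinate sum. The two forms agree because the sum without signs vanishes: its $k$-th column cancels under $y\mapsto1-y$, by $\dot e_r=\dot e_{2n-r}$. The cases $d_0+d_1=3$ and $d_0+d_1=4$ lie outside the two-parameter family. For them $h=2k-1$ and $h=2k-2$, the dual Coxeter numbers of $\mathrm B_k^{(1)}$ and $\mathrm D_k^{(1)}$.

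\begin{proof}[Proof of Corollary~\ref{CorSeven}]
Here $\phi=(1-z)(1+tz)$. Lemma~\ref{LemM} applies with $\psi=w+2$, $\varrho=(1+z)(1+tz)$, $\beta=1$, $\epsilon=-1$ and $\epsilon'=1$, so that $h=2k$. In \eqref{anybasis}, take $M_j(f)=G_{j-1}(\psi f)$ and $f_i=(z^i+z^{1-i})/(1+z)$. Then
\[
\psi f_iE=(z^{i-1}+z^{-i})\sum_r\ddot e_rz^{r-n},
\]
so the right-hand side of \eqref{anybasis} is the sum in the corollary. Moreover $\psi f_i=z^i+z^{i-1}+z^{1-i}+z^{-i}$, so only $y=0$ contributes to $M_j(f_i)$. The resulting matrix is triangular with diagonal $(2,1,\dots,1)$.
\end{proof}

\subsection{Near-rectangles}

From here on $s_3=s_4=0$. Choose $\pi_0=1$ and $\pi_l=B_l$ for $l\ge1$, and note that $B_0=1-s_1s_2$. We have
\[
c_0(x)=\prod_{i=1}^nx_i^{n-i}\frac{(1-s_1/x_i)(1-s_2/x_i)}{1-x_i^{-2}}\prod_{i<j}\frac1{X_i-X_j}.
\]
Thus at $t=0$ the sum in \eqref{HLsum} is a bialternant, and
\begin{equation}\label{chiBS}
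\chi^\pi_\mu(x)=P^{\BC_n}_\mu(x;0,s_1,s_2).
\end{equation}
For this basis $K^\pi$ is the identity matrix at $t=0$. Theorem~\ref{ThmPi} then reduces to one determinant for every $\la$, which covers the orthogonal as well as the symplectic Schur functions.

\begin{proof}[Proof of Theorem~\ref{ThmSharp}\textup{(i)}]
Let $\la=(k^{n-1},a)$ and $\mu\subseteq(k^n)$. By \eqref{CTK},
\[
K^\pi_{\mu\la}=[x^\la]\ \frac{\chi^\pi_\mu}{c_0}\prod_{i<j}\frac1{(1-tx_j/x_i)(1-t/x_ix_j)}.
\]
Every monomial $x^\alpha$ in $\chi^\pi_\mu/c_0$ has $\alpha_1+\dots+\alpha_i\le ki$ for all $i$, and $\la$ attains this bound for all $i<n$. For every nonconstant monomial $x^\gamma$ in the double product, $\gamma_1+\dots+\gamma_i<0$ for some $i<n$. Hence only the constant term of that product contributes, and $K^\pi_{\mu\la}$ equals its value $\delta_{\mu\la}$ at $t=0$. Theorem~\ref{ThmPi} now gives
\begin{equation}\label{near}
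b_\la P^{\BC_n}_{(k^{n-1},a)}(x;t,s_1,s_2)=\det_{l\in\{0,\dots,k\}\setminus\{a\},\ 1\le j\le k}\bigl(L_j(\pi_lE)\bigr).\qedhere
\end{equation}
\end{proof}

\subsection{A lower bound on the number of determinants}

We compare dimensions of singular loci, a standard method in the study of determinantal representations.

\begin{proof}[Proof of Theorem~\ref{ThmSharp}\textup{(ii)}]
The functions $\dot e_1,\dots,\dot e_n$ are algebraically independent, and $P^{\BC_n}_\la$ is a polynomial in them of degree at most $k$. Let $F$ be its homogenisation of degree $k$, with $\dot e_0$ as the extra variable. Then $F$ is a form with coefficients in $\Z[t,s_1,s_2]$ on the space of all polynomials $E(w)$ of degree at most $n$. Let $Z$ be the cone on which all first partial derivatives of $F$ vanish.

Suppose that $F$ is a sum of $N$ linear determinants. Then $Z$ contains the locus where all $N$ matrices have rank at most $k-2$. This locus contains the origin, and the $k\times k$ matrices of rank at most $k-2$ have codimension $4$. So $\operatorname{codim}Z\le4N$. The dimension of the cone $Z$ is upper semicontinuous in $(t,s_1,s_2)$. It therefore suffices to show that $\operatorname{codim}Z\ge d+2$ at $(t,s_1,s_2)=(1,0,0)$.

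At this point \eqref{HLsum} gives
\[
P^{\BC_n}_\la=[u^d]\prod_{i=1}^n\bigl(U_k(X_i)+uU_{k-1}(X_i)\bigr).
\]
The polynomial $U_k$ has simple roots, none shared with $U_{k-1}$. Hence $U_k(X)+uU_{k-1}(X)=\prod_{j=1}^k(X+\zeta_j(u))$, where the $\zeta_j$ are power series with distinct constant terms and $\zeta_j'(0)\ne0$. It follows that
\[
F=[u^d]\,A_1\cdots A_k,\qquad A_j=E(\zeta_j(u))\in\mathbb C[u]/(u^{d+1}).
\]
Since $n+1\ge k(d+1)$, Hermite interpolation shows that the linear map $E\mapsto(A_1,\dots,A_k)$ is surjective. We may therefore compute the codimension in the variables $A_j$.

Let $o_j\in\{0,\dots,d+1\}$ be the order of vanishing of $A_j$ at $u=0$. All partial derivatives of $F$ vanish if and only if $\prod_{i\ne j}A_i=0$ for every $j$, that is, $\sum_{i\ne j}o_i\ge d+1$ for every $j$. In that case some $o_j$ is positive, so $\sum_io_i\ge d+2$. The set on which the orders are $o_1,\dots,o_k$ has codimension $\sum_io_i$, and the claim follows.
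\end{proof}

\section{$q,t$-Rogers--Ramanujan identities}\label{SecRR}

We follow the specialisation used in \cite[Section 5.1]{W}, but leave $m$ of the variables free.

\begin{proof}[Proof of Theorem~\ref{ThmRR}]
Take $s=0$, so that $g_y=1$. Stembridge's bounded Littlewood identity \cite{St}, in the form given in \cite[(4.1.7)]{RW}, is
\[
\sum_{\substack{\la\ \mathrm{even}\\ \la_1\le2k}}P_\la(u,x;t)=(u_1\cdots u_m\,x_1\cdots x_n)^k\,P^{\BC_{m+n}}_{(k^{m+n})}(u,x;t,0,0).
\]
By \eqref{CauchyBC} and \eqref{OrthBC}, the polynomial on the right is $\av{\prod_jE_u(w_j)E_x(w_j)}$, where the subscript indicates the alphabet. Expand $\prod_jE_u(w_j)$ by \eqref{Laplace} with $\pi_l=U_l+\sigma U_{l-1}$. By \eqref{chiBS} with $(s_1,s_2)=(\sigma,0)$, we have $\chi^\pi_\mu=\chi^\sigma_\mu$. Proposition~\ref{PropDet} then gives
\begin{equation}\label{finiteRR}
\sum_{\substack{\la\ \mathrm{even}\\ \la_1\le2k}}P_\la(u,x;t)=(u_1\cdots u_m)^k\sum_{\mu\subseteq(k^m)}\chi^\sigma_\mu(u)\det_{1\le i,j\le k}\bigl(L_j(\pi_{\nu_i+i-1}\tilde E)\bigr),
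\end{equation}
where $\tilde E=\prod_{i=1}^n(1+x_iz)(1+x_i/z)$.

Set $x_i=q^{i+(\sigma-1)/2}$ and let $n\to\infty$ in the ring of formal power series in $q^{1/2}$. The coefficient of $z^r$ in $\tilde E$ has $q$-order at least $r^2/2$ for all $n$, so the limit may be taken termwise. By the Jacobi triple product identity,
\[
(z-z^{-1})\pi_{\nu_i+i-1}\tilde E\longrightarrow\frac{q^{-\sigma/8}}{(q;q)_\infty}\,(z^{\gamma_i}-z^{-\gamma_i})\sum_{r\in\Z+\sigma/2}q^{r^2/2}z^r.
\]
With $\xi_i=q^{\gamma_i}$, the $(i,j)$ entry of the determinant in \eqref{finiteRR} therefore tends to
\[
\frac{q^{(\gamma_i^2+j^2)/2-\sigma/8}}{(q;q)_\infty}\sum_{y\in\Z}p^{\frac12\kappa y^2-jy}\bigl(\xi_i^{\kappa y-j}-\xi_i^{j-\kappa y}\bigr).
\]
The $\mathrm C_k^{(1)}$ Macdonald identity \cite{Mac72} states that
\[
\det_{1\le i,j\le k}\Bigl(\xi_i^{\,i}\sum_{y\in\Z}p^{\frac12\kappa y^2-jy}\bigl(\xi_i^{\kappa y-j}-\xi_i^{j-\kappa y}\bigr)\Bigr)
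=(p;p)_\infty^k\prod_{i=1}^k\theta(\xi_i^2;p)\prod_{i<j}\theta(\xi_j/\xi_i,\xi_i\xi_j;p).
\]
The remaining power of $q$ has exponent $\sum_i\bigl((\gamma_i-i)^2/2-\sigma/8\bigr)=\sum_i\nu_i(\nu_i-\sigma)/2$, as required.
\end{proof}

\section{Open problems}\label{SecOpen}

Theorem~\ref{ThmSharp} does not classify the shapes for which $P_\la^{\BC_n}$ is a single linear determinant. We also have no comparable lower bound for $\mathrm{GL}_n$, where the sum over $Q$ amounts to taking a homogeneous component of a determinant.

The factor on the left of \eqref{EqA} vanishes at $t=1$ unless $\la$ is a rectangle of width $k$. A form of Theorem~\ref{ThmA} without this factor would be of interest.

To turn the $\mathrm B_k^{(1)}$ and $\mathrm D_k^{(1)}$ cases of Proposition~\ref{PropSpecial} into $q,t$-Rogers--Ramanujan identities, one needs bounded Littlewood identities with three and four boundary parameters. The higher-level and partition-theoretic questions of \cite[Section 6]{W} are not addressed here.

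\begin{thebibliography}{99}
\small

\bibitem{vD} J.F. van Diejen, Self-dual Koornwinder--Macdonald polynomials, \emph{Invent. Math.} \textbf{126} (1996), 319--339.

\bibitem{vDE} J.F. van Diejen and E. Emsiz, Integrable boundary interactions for Ruijsenaars' difference Toda chain, \emph{Comm. Math. Phys.} \textbf{337} (2015), 171--189, arXiv:1405.3018.

\bibitem{FGGK} I. Fischer, M. Gangl, \'A. Guti\'errez and N. Kumari, Character expansions and affine Jacobi--Trudi identities, arXiv:2610.08500.

\bibitem{GILL} T. Gerber, B. Ion, C. Lecouvey and C. Lenart, Quantized Howe-type dualities via Koornwinder polynomials and the $X=K$ phenomenon, arXiv:2607.03966.

\bibitem{Ko} T.H. Koornwinder, Askey--Wilson polynomials for root systems of type $BC$, \emph{Contemp. Math.} \textbf{138} (1992), 189--204.

\bibitem{LS} M. Lassalle and M. Schlosser, Inversion of the Pieri formula for Macdonald polynomials, \emph{Adv. Math.} \textbf{202} (2006), 289--325.

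\bibitem{Mac72} I.G. Macdonald, Affine root systems and Dedekind's $\eta$-function, \emph{Invent. Math.} \textbf{15} (1972), 91--143.

\bibitem{Mac} I.G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Mi} K. Mimachi, A duality of Macdonald--Koornwinder polynomials and its application to integral representations, \emph{Duke Math. J.} \textbf{107} (2001), 265--281.

\bibitem{RW} E.M. Rains and S.O. Warnaar, Bounded Littlewood identities, \emph{Mem. Amer. Math. Soc.} \textbf{270} (2021), no.~1317.

\bibitem{RS} H. Rosengren and M. Schlosser, Elliptic determinant evaluations and the Macdonald identities for affine root systems, \emph{Compos. Math.} \textbf{142} (2006), 937--961.

\bibitem{Sa} S. Sahi, Nonsymmetric Koornwinder polynomials and duality, \emph{Ann. of Math.} \textbf{150} (1999), 267--282.

\bibitem{St} J.R. Stembridge, Hall--Littlewood functions, plane partitions, and the Rogers--Ramanujan identities, \emph{Trans. Amer. Math. Soc.} \textbf{319} (1990), 469--498.

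\bibitem{Ve} V. Venkateswaran, Symmetric and nonsymmetric Koornwinder polynomials in the $q\to0$ limit, \emph{J. Algebraic Combin.} \textbf{42} (2015), 331--364.

\bibitem{W} S.O. Warnaar, Affine Jacobi--Trudi identities and $q,t$-Rogers--Ramanujan identities, \emph{SIGMA} \textbf{22} (2026), 062, arXiv:2511.17034.

\end{thebibliography}

\end{document}
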